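# Projected Inventory Level Policies for Lost Sales Inventory Systems: Elementary Proofs of Asymptotic Optimality in Two Regimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Jaarsveld and Arts proved that the projected inventory level (PIL) policy for the lost sales inventory system is asymptotically optimal in two regimes: for large lost sales penalties under a mild tail condition, and for long lead times under exponential demand. They did so by showing that its cost-rate is at most that of the optimal back-order system and, for exponential demand, at most that of the best constant order policy. We give short proofs of these theorems at full strength. The comparison with constant orders follows from the fact that subtracting a conditional mean does not increase variance. The comparison with back-orders follows from one inequality for positive parts, applied once for each period of the lead time. Neither policy improvement nor association of random variables is needed.

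## 1. Introduction

In the periodic review lost sales system, the optimal order depends on every outstanding order, so it is out of computational reach unless the lead time is short. Two simple policies are known to do well at opposite extremes. The base-stock policy is asymptotically optimal as the lost sales penalty grows (Huh et al. 2009). The constant order policy is asymptotically optimal as the lead time grows (Goldberg et al. 2016).

Van Jaarsveld and Arts (2024), hereafter VJA, proposed a one-parameter policy that covers both extremes. Their PIL policy chooses each order so that the expected stock on hand upon its arrival equals a target $U$. Their main result has two halves:

- For exponential demand, the PIL policy dominates the best constant order policy at every lead time. It is therefore asymptotically optimal for long lead times.
- For any demand, it costs no more than the optimal policy of the corresponding back-order system. Under a tail condition it is therefore asymptotically optimal for large penalties.

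These are Theorems 1–4 of VJA. We prove all four, with the same numbering, hypotheses and target levels, and without using any lemma of that paper. Our contributions are as follows.

1. We prove dominance over constant orders by summing one variance inequality over time. This replaces the bias function, the solution of its Poisson equation, the policy improvement step, the sequence of hybrid policies, and the analysis of limit points in VJA.
2. We prove dominance over the back-order system by replacing lost sales with their means, one period at a time. This replaces the max-formula for cumulative lost sales, the theory of associated random variables, an integral representation, and a decoupling step.
3. We make the argument self-contained. VJA import two lower bounds on the optimal cost from the literature. We include short proofs of both, so that only textbook facts are quoted.
4. As a supplement, we show that the variance argument also gives an exponentially small optimality gap for long lead times under any demand distribution with finite mean.

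## 2. Brief Literature Review

The model goes back to Karlin and Scarf (1958). Janakiraman et al. (2007) showed that its optimal cost is at most that of the back-order system with the same parameters. Huh et al. (2009) showed that the ratio of the two tends to one as the penalty grows. Xin and Goldberg (2016) showed that the optimality gap of constant orders decays exponentially in the lead time. VJA combine the last two results with their own two comparisons, for which they use policy improvement and the association inequalities of Esary et al. (1967). We know of no other proofs of those comparisons.

Later work has widened the scope of the PIL policy. Moradi et al. (2025) extend the policy improvement argument to demand with finite variance by solving a Wiener–Hopf equation. They obtain dominance over constant orders up to an additive constant. Moradi et al. (2026) prove long lead time optimality of a projection policy for dual sourcing, again with finite variance, and explain how this extends to lost sales. They construct a stationary distribution and then prove a contraction inequality for a coupled system. According to Tong and Xu (2026), a preprint of Yuan, Guan and Jiang (2026) gives an exponential long lead time guarantee for PIL policies. We have not seen that preprint. In view of these papers, we claim no priority for the conclusion of our supplementary Proposition 1, or for the idea of coupling used in its proof.

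Our tools are classical. Taking second moments in Lindley's recursion is the standard route to the Pollaczek–Khinchine formula and to the bound of Kingman (1962). Lemma 3 is a form of the known fact that an increasing 1-Lipschitz map makes a random variable less variable in convex order after centering (see Shaked and Shanthikumar 2007, Chapter 3). The proof of Lemma 1 streamlines VJA's idea of exchanging two demands. What we add is the observation that these tools suffice.

## 3. Model

Demands $D_0,D_1,\ldots$ are i.i.d. copies of a non-negative random variable $D$ with finite mean $\mu$. We assume that $D$ is not constant, since otherwise the PIL policy with target $\mu$ has zero cost. We write $x^+=\max(x,0)$, $x^-=\max(-x,0)$ and $D[a,b]=\sum_{t=a}^bD_t$. The same notation is used for other sequences, and empty sums are zero.

The lead time is $\tau\in\mathbb N_0$. The order $q_{t+\tau}\ge0$ is placed in period $t$ as a function of the demands before $t$, and it arrives in period $t+\tau$. The stock after delivery, the stock after demand, and the lost sales are
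$$
I_t=J_{t-1}+q_t,\qquad J_t=(I_t-D_t)^+,\qquad L_t=(D_t-I_t)^+ .
$$
As in VJA, the system starts empty: $J_{-1}=0$ and $q_t=0$ for $t<\tau$. In particular, $J_{\tau-1}=0$.

Period $t$ costs $c_t=hJ_t+pL_t$, where $h,p>0$. The cost-rate of a policy $\mathrm A$ is
$$
C(\mathrm A)=\limsup_{T\to\infty}\frac{\mathbb E\,c[\tau,T]}{T-\tau+1},
$$
and $C^*$ is its infimum over all policies.

Let $\mathbb E_t$ denote expectation given the demands before period $t$. The PIL policy $\mathrm P^U$ with target $U\ge0$ orders
$$
q_{t+\tau}=\big(U-\mathbb E_tJ_{t+\tau-1}\big)^+ . \tag{1}
$$
Conditioning on the current stock and pipeline, as VJA do, gives the same order. Orders lie in $[0,U]$, so each $I_t$ and $J_t$ is a bounded random variable. The positive part in (1) is never active, as the next lemma states. Its short proof is in Section EC.1.

**Lemma 1.** *Under $\mathrm P^U$, for all $t\ge0$ we have $q_{t+\tau}=U-\mathbb E_tJ_{t+\tau-1}$, and hence $\mathbb E_tI_{t+\tau}=U$.*

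Since $J_t-L_t=I_t-D_t$, it follows that under $\mathrm P^U$
$$
\mathbb Ec_t=(h+p)\,\mathbb EJ_t+p(\mu-U)=(h+p)\,\mathbb EL_t+h(U-\mu),\qquad t\ge\tau. \tag{2}
$$
It therefore suffices to bound either the mean stock or the mean lost sales. Section 4 does the former and Section 5 the latter.

## 4. Long lead time asymptotics

The constant order policy $\mathrm C^r$ orders $r\in[0,\mu)$ in every period. Its stock follows Lindley's recursion $J_t=(J_{t-1}+r-D_t)^+$. Hence $J_{\tau+n-1}$ is distributed as
$$
M_n(r)=\max_{0\le k\le n}\big(kr-D[1,k]\big).
$$
Let $M(r)=\lim_nM_n(r)$ and $m(r)=\mathbb EM(r)$, which is finite by (EC.1) below. Lost sales average $\mu-r$ per period, so for every lead time
$$
C(\mathrm C^r)=h\,m(r)+p(\mu-r). \tag{3}
$$
Let $r^*$ minimize (3).

The idea of this section is the following. A constant order shifts the stock and leaves its variance unchanged. A PIL order recenters the stock at $U$ and can only lower its variance. For exponential demand, the first two moments determine everything that we need.

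### 4.1. Dominance over constant order policies

For exponential demand, the Pollaczek–Khinchine formula for the $M/D/1$ queue gives
$$
m(r)=\frac{r^2}{2(\mu-r)}. \tag{4}
$$
Direct integration gives, for $x\ge0$,
$$
\mathbb E\big[((x-D)^+)^2\big]+2\mu\,\mathbb E(x-D)^+=x^2. \tag{5}
$$

**Theorem 1.** *Let demand be exponential and let $\tau\in\mathbb N_0$. Then $C(\mathrm P^{\,r+m(r)})\le C(\mathrm C^r)$ for every $r\in[0,\mu)$. In particular, with $U(r)=p(\mu-r)/h$,*
$$
\inf_UC(\mathrm P^U)\le C(\mathrm P^{U(r^*)})\le C(\mathrm C^{r^*}).
$$

*Proof.* Put $m=m(r)$ and $U=r+m$. By (4), $U^2=m^2+2\mu m$. Consider the policy $\mathrm P^U$ and write $m_t=\mathbb EJ_t$.

For $t\ge\tau$, Lemma 1 gives $I_t-U=J_{t-1}-\mathbb E_{t-\tau}J_{t-1}$. Hence $\mathbb EI_t=U$ and $\operatorname{Var}I_t\le\operatorname{Var}J_{t-1}$. Since $D_t$ is independent of $I_t$, (5) gives $\mathbb EJ_t^2+2\mu m_t=\mathbb EI_t^2$. Therefore
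$$
m_t^2+2\mu m_t=U^2+\operatorname{Var}I_t-\operatorname{Var}J_t\le m^2+2\mu m+\operatorname{Var}J_{t-1}-\operatorname{Var}J_t. \tag{6}
$$
Average (6) over $t=\tau,\ldots,T$. The variances telescope to a non-positive number, because $J_{\tau-1}=0$. The function $x^2+2\mu x$ is convex and strictly increasing on $[0,\infty)$, so the average of $m_\tau,\ldots,m_T$ is at most $m$. By (2) and (3),
$$
C(\mathrm P^U)\le(h+p)m+p(\mu-U)=hm+p(\mu-r)=C(\mathrm C^r).
$$

It remains to identify the target at $r^*$. By (4), the derivative of (3) is $h\,(r+m(r))/(\mu-r)-p$. This is negative at $r=0$ and tends to infinity as $r\uparrow\mu$, so it vanishes at $r^*$. That is, $r^*+m(r^*)=U(r^*)$. ∎

**Remark 1.** The same calculation recovers VJA's exact expression for the saving. The slack in (6) is $\operatorname{Var}q_t$, and $m-m_t=\mathbb Eq_{t+1}-r$. Thus
$$
2(\mu+m)(m-m_t)=\operatorname{Var}q_t+(\mathbb Eq_{t+1}-r)^2+\operatorname{Var}J_t-\operatorname{Var}J_{t-1}.
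$$
The variances are bounded, since $J_t\le I_t\le\mathbb E_t\big[I_{t+\tau}+D[t,t+\tau-1]\big]=U+\tau\mu$. Averaging gives
$$
C(\mathrm C^r)-C(\mathrm P^U)=\frac{h+p}{2(\mu+m)}\,\liminf_{T\to\infty}\frac1{T-\tau+1}\sum_{t=\tau}^T\mathbb E(q_t-r)^2 .
$$
At $r=r^*$ the constant equals $h/(2(\mu-r^*))$.

### 4.2. Asymptotic optimality as $\tau\to\infty$

The next lemma is due to Xin and Goldberg (2016) and does not involve PIL policies. It is proved in Section EC.2.

**Lemma 2.** *For any demand distribution, a minimizer $r^*$ exists. Moreover, there are $K<\infty$ and $\gamma\in(0,1)$, independent of $\tau$, such that $C(\mathrm C^{r^*})-C^*\le K\gamma^\tau$.*

**Theorem 2.** *For exponential demand, $0\le C(\mathrm P^{U(r^*)})-C^*\le K\gamma^\tau$. In particular, the optimality gap tends to zero as $\tau\to\infty$.*

*Proof.* Combine Theorem 1 with Lemma 2. ∎

The telescoping argument also works for general demand, if we apply it to the difference between the stocks under the two policies. This yields the following supplement, which is proved in Section EC.3 and is not needed for Theorems 1–4.

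**Proposition 1.** *For any demand distribution there is $K'<\infty$, independent of $\tau$, such that $C(\mathrm P^{\,r^*+m(r^*)})-C^*\le K'\gamma^\tau$.*

## 5. Penalty cost asymptotics

Suppose that unmet demand is instead back-ordered, at cost $p$ per item per period. The optimal cost-rate is then the classical newsvendor value (Karlin and Scarf 1958):
$$
C^{\mathcal B*}=\min_S\Big\{h\,\mathbb E(S-D[0,\tau])^++p\,\mathbb E(D[0,\tau]-S)^+\Big\}. \tag{7}
$$
The minimum is attained at $S^*=\inf\{S:\mathbb P(D[0,\tau]\le S)\ge p/(p+h)\}$.

### 5.1. Comparison to the back-order system

The two systems differ in one respect. In the lost sales system, the stock $J_t=(I_t-D_t)+L_t$ is topped up by the random amount $L_t$. The next lemma shows that replacing this amount by its mean can only increase expected shortages later on.

**Lemma 3.** *If $W$ and $X$ are independent and integrable, then*
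$$
\mathbb E(W-X^+)^+\le\mathbb E(W-X-\mathbb EX^-)^+ .
$$

*Proof.* By independence we may fix $W=w$. If $w\le0$, the left side is zero. If $w>0$, then $(w-X^+)^+=(w-X)^+-X^-$. The left side then equals $\mathbb E\big[(w-X)^+-\ell\big]$, where $\ell=\mathbb EX^-\ge0$. Now use $a^+-\ell\le(a-\ell)^+$. ∎

**Lemma 4.** *Under $\mathrm P^U$, for all $t\ge\tau$,*
$$
\mathbb EL_t\le\mathbb E\big(D[0,\tau]-U-\tau\mu\big)^+ .
$$

*Proof.* Condition on the demands before period $t-\tau$, and renumber that period as $0$. Then $I_0,q_1,\ldots,q_\tau$ are constants, and $\mathbb EI_\tau=U$ by Lemma 1. For $0\le k\le\tau$, put
$$
W_k=D[k,\tau]-q[k+1,\tau]-\mathbb EL[k,\tau-1].
$$
For $k<\tau$, apply Lemma 3 with $W=W_{k+1}-q_{k+1}$ and $X=I_k-D_k$. These are independent, because $W$ depends only on demands after period $k$. Since $X^+=J_k$ and $X^-=L_k$, the lemma reads
$$
\mathbb E(W_{k+1}-I_{k+1})^+\le\mathbb E(W_k-I_k)^+ .
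$$
As $W_\tau=D_\tau$, chaining these inequalities gives $\mathbb EL_\tau\le\mathbb E(W_0-I_0)^+$.

Finally, take expectations in the stock balance $I_\tau=I_0+q[1,\tau]-D[0,\tau-1]+L[0,\tau-1]$. This gives $I_0+q[1,\tau]+\mathbb EL[0,\tau-1]=U+\tau\mu$, so that $W_0-I_0=D[0,\tau]-U-\tau\mu$. ∎

**Theorem 3.** *For any demand distribution and any $\tau\in\mathbb N_0$,*
$$
\inf_UC(\mathrm P^U)\le C\big(\mathrm P^{(S^*-\tau\mu)^+}\big)\le C^{\mathcal B*}.
$$

*Proof.* If $S^*\ge\tau\mu$, take $U=S^*-\tau\mu$. By (2) and Lemma 4, for all $t\ge\tau$,
$$
\mathbb Ec_t\le(h+p)\,\mathbb E(D[0,\tau]-S^*)^++h\,\mathbb E(S^*-D[0,\tau])=C^{\mathcal B*}.
$$
If $S^*<\tau\mu$, the policy is $\mathrm P^0$, which never orders. Its cost-rate is $p\mu\le p\,\mathbb E(D[0,\tau]-S^*)\le C^{\mathcal B*}$. ∎

### 5.2. Asymptotic optimality as $p\to\infty$

We now fix $h$ and $\tau$, and impose the tail condition used by Huh et al. (2009) and VJA.

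**Assumption 1.** *Either $D[0,\tau]$ is bounded, or $\mathbb E\big[D[0,\tau]-x\mid D[0,\tau]>x\big]/x\to0$ as $x\to\infty$.*

The next lemma is due to Huh et al. (2009) and does not involve PIL policies. It is proved in Section EC.4.

**Lemma 5.** *Under Assumption 1, $C^*>0$ and $\limsup_{p\to\infty}C^{\mathcal B*}/C^*\le1$.*

**Theorem 4.** *Under Assumption 1,*
$$
\lim_{p\to\infty}\frac{C\big(\mathrm P^{(S^*(p)-\tau\mu)^+}\big)}{C^*}=\lim_{p\to\infty}\frac{\inf_UC(\mathrm P^U)}{C^*}=1 .
$$

*Proof.* By Theorem 3, both ratios lie between $1$ and $C^{\mathcal B*}/C^*$. Apply Lemma 5. ∎

## 6. Conclusion

Both guarantees for the PIL policy come from fixing the conditional mean of the stock at delivery, which turns a comparison of costs into a comparison of variability. The stock is no more variable just after a delivery than just before it, and this gives dominance over constant orders. Losing sales makes the stock less variable than back-ordering them, and this gives dominance over the back-order system. Neither argument needs a value function or a stationary distribution for the PIL policy. They may therefore be of use for projection policies in other systems.

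## References

Esary JD, Proschan F, Walkup DW (1967) Association of random variables, with applications. *Ann. Math. Statist.* 38(5):1466–1474.

Feller W (1971) *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley).

Goldberg DA, Katz-Rogozhnikov DA, Lu Y, Sharma M, Squillante MS (2016) Asymptotic optimality of constant-order policies for lost sales inventory models with large lead times. *Math. Oper. Res.* 41(3):898–913.

Huh WT, Janakiraman G, Muckstadt JA, Rusmevichientong P (2009) Asymptotic optimality of order-up-to policies in lost sales inventory systems. *Management Sci.* 55(3):404–420.

Janakiraman G, Seshadri S, Shanthikumar JG (2007) A comparison of the optimal costs of two canonical inventory systems. *Oper. Res.* 55(5):866–875.

Karlin S, Scarf H (1958) Inventory models of the Arrow–Harris–Marschak type with time lag. *Studies in the Mathematical Theory of Inventory and Production* (Stanford University Press).

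Kingman JFC (1962) Some inequalities for the queue GI/G/1. *Biometrika* 49:315–324.

Moradi P, Arts J, Drent M (2025) A uniform bound for projection and constant order policies in the lost-sales inventory system. arXiv:2504.10132.

Moradi P, Drent M, Arts J, Drent C (2026) Asymptotic optimality of inventory projection in dual-sourcing systems. arXiv:2207.12182, revised version.

Shaked M, Shanthikumar JG (2007) *Stochastic Orders* (Springer).

Tong W, Xu Y (2026) Improved asymptotic approximation guarantees for continuous-review lost-sales and dual-sourcing inventory models. arXiv:2611.24889.

van Jaarsveld W, Arts J (2024) Projected inventory-level policies for lost sales inventory systems: Asymptotic optimality in two regimes. *Oper. Res.*, doi:10.1287/opre.2021.0032. arXiv:2101.07519.

Xin L, Goldberg DA (2016) Optimality gap of constant-order policies decays exponentially in the lead time for lost sales models. *Oper. Res.* 64(6):1556–1565.

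Yuan, Guan, Jiang (2026) Preprint, as cited in Tong and Xu (2026).

## Technical proofs

### EC.1. Proof of Lemma 1

The claim holds for $t=0$, because $J_{\tau-1}=0$. Suppose that it holds for $t$. We must show that $\mathbb E_{t+1}J_{t+\tau}\le U$.

Define $I'_t=I_t$ and $I'_s=(I'_{s-1}-D_s)^++q_s$ for $t<s\le t+\tau$. Then $J_t\le I'_t$, and by induction on $s$,
$$
J_s=(J_{s-1}+q_s-D_s)^+\le(J_{s-1}-D_s)^++q_s\le I'_s .
$$
The quantities $I_t,q_{t+1},\ldots,q_{t+\tau}$ are known in period $t$. Given these, $I'_{t+\tau}$ is the same function of $(D_{t+1},\ldots,D_{t+\tau})$ as $I_{t+\tau}$ is of $(D_t,\ldots,D_{t+\tau-1})$. Hence
$$
\mathbb E_{t+1}J_{t+\tau}\le\mathbb E_{t+1}I'_{t+\tau}=\mathbb E_tI_{t+\tau}=U. \qquad ∎
$$

### EC.2. Proof of Lemma 2

The convexity argument below follows Xin and Goldberg (2016).

*A tail estimate.* Fix $\rho\in[0,\mu)$. The function $\theta\mapsto\mathbb Ee^{2\theta(\rho-D)}$ equals $1$ at zero and has negative right derivative there. So it equals some $\gamma^2<1$, with $\gamma>0$, at some $\theta>0$. Using $x^+\le e^{\theta x}/\theta$, we obtain for all $r\le\rho$ and $n\ge0$
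$$
\|M(r)-M_n(r)\|_2\le\sum_{k>n}\big\|(k\rho-D[1,k])^+\big\|_2\le\frac{\gamma^{n+1}}{\theta(1-\gamma)}. \tag{EC.1}
$$

*A lower bound.* Put $g_\tau(r)=h\,\mathbb EM_{\tau+1}(r)+p(\mu-r)$. We claim that $C^*\ge\min_{0\le r\le\mu}g_\tau(r)$.

Take any policy with finite cost-rate. Its orders are integrable, because $q_t\le J_t+D_t$. For $t\ge\tau$, the dynamics give
$$
J_t\ge\max_{0\le k\le\tau+1}\big(q[t-k+1,t]-D[t-k+1,t]\big).
$$
The orders in this expression are jointly independent of the demands in it. Hence $\mathbb EJ_t\ge\mathbb E\psi(q_t,\ldots,q_{t-\tau})$, where
$$
\psi(y_1,\ldots,y_{\tau+1})=\mathbb E\max_{0\le k\le\tau+1}\big(y[1,k]-D[1,k]\big)
$$
is convex and non-decreasing.

Let $T\ge2\tau$, $n=T-\tau+1$ and $y=\mathbb Eq[0,T-\tau]/n$. For each $j\in\{0,\ldots,\tau\}$, the average of $\mathbb Eq_{t-j}$ over $t=\tau,\ldots,T$ is at least $y$, because $q_s=0$ for $s<\tau$. Jensen's inequality therefore gives $\mathbb EJ[\tau,T]/n\ge\mathbb EM_{\tau+1}(y)$.

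Sales in periods $\tau,\ldots,T-\tau$ are at most $q[0,T-\tau]$, so $\mathbb EL[\tau,T]/n\ge(\mu-y)^+-\tau\mu/n$. Thus
$$
\mathbb Ec[\tau,T]/n\ge g_\tau(\min(y,\mu))-p\tau\mu/n,
$$
and the claim follows on letting $T\to\infty$.

*Comparison.* A random walk with non-degenerate mean-zero steps is almost surely unbounded above (Feller 1971, Section XII.2). Hence $\mathbb EM_n(\mu)\to\infty$, and by continuity in $r$ there are $n_0$ and $\rho<\mu$ with $h\,\mathbb EM_{n_0}(\rho)>p\mu$.

Let $\tau\ge n_0$. Both $g_\tau(r)$ and $C(\mathrm C^r)$ equal $p\mu$ at $r=0$ and exceed $p\mu$ for $r\ge\rho$. Both minimizations can therefore be restricted to $[0,\rho]$. On that interval, (3) and (EC.1) give
$$
0\le C(\mathrm C^r)-g_\tau(r)\le\frac{h\gamma^{\tau+2}}{\theta(1-\gamma)} .
$$
So $C(\mathrm C^r)$ is a uniform limit of continuous functions on $[0,\rho]$, and a minimizer $r^*$ exists. The bound of the lemma follows for $\tau\ge n_0$. For $\tau<n_0$ the gap is at most $p\mu$, so it suffices to enlarge $K$. ∎

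### EC.3. Proof of Proposition 1

Put $r=r^*$, $m=m(r)$, $U=r+m$ and $\varepsilon=\|M(r)-M_\tau(r)\|_2$. Extend the i.i.d. demands to negative times and include these in $\mathbb E_t$. This does not affect $\mathrm P^U$. The stationary constant order stock
$$
\bar J_t=\sup_{k\ge0}\big(kr-D[t-k+1,t]\big)
$$
satisfies $\bar J_t=(\bar J_{t-1}+r-D_t)^+$. It has mean $m$ and is square integrable by (EC.1).

Let $G_t=J_t-\bar J_t$, where $J_t$ is the stock under $\mathrm P^U$. For $t\ge\tau$, Lemma 1 gives
$$
|G_t|\le|I_t-\bar J_{t-1}-r|=\big|(G_{t-1}-\mathbb E_{t-\tau}G_{t-1})-(\mathbb E_{t-\tau}\bar J_{t-1}-m)\big| .
$$
The two bracketed terms are orthogonal. The first has second moment at most $\operatorname{Var}G_{t-1}$. The second has second moment at most $\varepsilon^2$, because the maximum over $k\le\tau$ in $\bar J_{t-1}$ is independent of the demands before $t-\tau$ and lies within $\varepsilon$ of $\bar J_{t-1}$ in $L^2$. Hence
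$$
(\mathbb EG_t)^2\le\varepsilon^2+\operatorname{Var}G_{t-1}-\operatorname{Var}G_t .
$$
Averaging as in Theorem 1 shows that the limit superior of the averages of $\mathbb EJ_t-m$ is at most $\varepsilon$. By (2) and (3), $C(\mathrm P^U)\le C(\mathrm C^{r^*})+(h+p)\varepsilon$. Now apply (EC.1) and Lemma 2. ∎

### EC.4. Proof of Lemma 5

The lower bound below is that of Janakiraman et al. (2007), and its use here follows Huh et al. (2009). Write $X=D[0,\tau]$ and $b=p/(\tau+1)$. Let $N(b)$ be the value of (7) with $b$ in place of $p$, so that $C^{\mathcal B*}=N(p)$. The function $N$ is non-decreasing, and it is positive because $X$ is not constant.

Under any policy, the inventory position $Y_t=I_t+q[t+1,t+\tau]$ is independent of $D[t,t+\tau]$, and
$$
J_{t+\tau}-L[t,t+\tau]=Y_t-D[t,t+\tau].
$$
Thus $J_{t+\tau}$ is at least the positive part of the right side, and $L[t,t+\tau]$ is at least its negative part. It follows that $\mathbb E\big[hJ_{t+\tau}+bL[t,t+\tau]\big]\ge N(b)$. Summing over $t=\tau,\ldots,T-\tau$ counts each lost sale at most $\tau+1$ times. Hence $C^*\ge N(b)>0$.

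Let $y$ be the $b/(b+h)$-quantile of $X$. It attains $N(b)$ and satisfies $b\,\mathbb P(X>y)\le h$. Put $e(y)=\mathbb E[X-y\mid X>y]$, with $e(y)=0$ if $\mathbb P(X>y)=0$. Using $S=y$ in (7) gives
$$
N(p)\le N(b)+\tau b\,\mathbb E(X-y)^+\le N(b)+\tau h\,e(y).
$$
As $p\to\infty$, $y$ increases to the essential supremum of $X$. If $X$ is bounded, then $e(y)\to0$ while $N(b)$ stays bounded away from zero. Otherwise $N(b)\ge h(y-\mathbb EX)$, and $e(y)/y\to0$ by Assumption 1. In both cases $C^{\mathcal B*}/C^*\le N(p)/N(b)\to1$. ∎
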